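# Hexadecapole Resonance in the Energy Dynamics of a Driven Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the energy injected into a unitary Fermi gas is redistributed when its spherical trap is weakly anharmonic. The scaling ansatz used so far omits a resonance: the $l=4$ surface mode has the same frequency as the breathing mode, and the quartic term of a crossed-beam trap couples them. At second order in the anharmonicity, we derive a lower bound on the energy that leaves the breathing motion, for any modulation and any amplitude. The bound holds in normal and superfluid hydrodynamics, and its constant is optimal. The resulting damping rate grows with the square of the energy and is *inversely* proportional to the shear viscosity. For the Boltzmann equation, we prove that the damping has a positive floor at every collision rate. Without viscosity, the breathing line splits into three at first order, and the known anharmonic shift is only their centroid.

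---

Long-lived collective motion gives direct access to the energy of a many-body system far from equilibrium. In an isotropic harmonic trap of frequency $\omega_0$, SO(2,1) symmetry protects the breathing mode of a unitary Fermi gas at any amplitude [1–3]. Persistent breathing has been observed in this gas [4] and in a classical gas [5]. Yan *et al.* [6] used it to measure the energy injected by trap modulation and confirmed the dynamic virial theorem [7]. Later work has treated energy fluctuations [8], Floquet dynamics [9] and reversibility [10] in the harmonic trap.

At large amplitudes, the anharmonicity of the trap limits the energy injection. Reference [6] describes this effect with a scaling ansatz, which shifts the breathing frequency to $\omega_B/\omega_0=2-19\eta\chi_0/10$ ($\eta$ and $\chi_0$ are defined below). It also reports anharmonic damping, but does not calculate it. Other analytic estimates rely on scaling solutions as well [4,11,12], and the damping obtained in Ref. [12] vanishes in the hydrodynamic limit.

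A scaling ansatz contains only monopole and quadrupole flows. However, a hydrodynamic gas also has surface modes of frequency $\sqrt l\,\omega_0$, independent of its temperature and equation of state [13]. The hexadecapole mode, $l=4$, is therefore exactly degenerate with the breathing mode, and a quartic potential generally has an $l=4$ component. To our knowledge, the consequences of this coincidence have not been worked out.

In this work, we determine the energy transfer caused by this resonance. We first separate the breathing energy from the rest by an exact identity. We then bound the transferred energy for an arbitrary modulation, both in hydrodynamics and in kinetic theory. Finally, we obtain the first-order spectrum that replaces the single shifted frequency. The derivations are given in the Supplemental materials.

We set $\hbar=m=\omega_0=1$. The crossed-beam trap of Ref. [6] is

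$$
V=\lambda(t)\left[\frac{r^2}{2}+W(\mathbf r)\right],\qquad W=-\frac{\eta}{4}\left[r^4+(x^2-y^2)^2\right], \tag{1}
$$

where $\eta\ll1$ is the anharmonicity. The gas is in equilibrium with $\lambda=1$ for $t\le0$, and $\lambda(t)$ is arbitrary afterwards. Brackets denote averages per atom in the harmonic equilibrium, whose energy is $E_0=N\langle r^2\rangle$. We need three moments of this state:

$$
\chi_0=\frac{\langle r^4\rangle}{\langle r^2\rangle},\qquad \chi_1=\sqrt{\frac{\langle r^6\rangle}{\langle r^2\rangle}}\ \ge\chi_0,\qquad \chi_2=\frac{\langle r^8\rangle}{\langle r^6\rangle}.
$$

Let $I(t)$ be the moment of inertia, $E_{\rm int}(t)$ the internal energy, and $E_W(t)$ the expectation value of $\sum_iW(\mathbf r_i)$. The dynamic virial theorem implies the exact relation

$$
\frac{dC^2}{dt}=-2\lambda I^3\,\frac{dS}{dt},\qquad C^2\equiv2IE_{\rm int}-\frac{\dot I^2}{4},\qquad S\equiv\frac{E_W}{I^2}. \tag{2}
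$$

This is an analogue of the emittance-growth equation of charged-particle beams [14]. We define the *residual energy* $E_{\rm res}(t)$ as the energy left in the initial trap after the breathing motion is removed by an optimal dilation and radial velocity kick. It depends only on $C$ and the shape factor $S$, so it stays constant in any isotropic scaling motion.

To find its change $\Delta E_{\rm res}$, we pass to the comoving frame [2], as was done in Refs. [15] for a finite scattering length. The scale factor obeys $\ddot b+\lambda b=b^{-3}$, and the comoving time is $\tau=\int_0^tdt'/b^2$. In this frame the gas rests in a static harmonic trap and is driven by the weak potential $fW$, where $f=\lambda b^6-1$. Linear response therefore gives $\Delta E_{\rm res}$ to order $\eta^2$, however large the breathing amplitude is.

Let $h$ be the $l=4$ component of $W$, and let $X=\int\delta n\,h$ be the corresponding moment of the comoving density. Because $\nabla^2h=0$, the pressure drops out of its equation of motion:

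$$
\frac{d^2X}{d\tau^2}+4X=-fM-\int\Pi_{ij}\,\partial_i\partial_jh,\qquad M=\int n|\nabla h|^2 . \tag{3}
$$

Here $\Pi_{ij}$ is the shear stress. Breathing makes $f$ oscillate at frequency 2, where the left side vanishes. In a steady oscillation, the gas must then carry a shear stress of fixed size. A smaller viscosity requires a faster flow to produce this stress, and more energy is dissipated.

This leads to our main result. In dissipative one-fluid or two-fluid hydrodynamics, for any modulation and to order $\eta^2$,

$$
\boxed{\ \frac{\Delta E_{\rm res}(t)}{E_0}\ \ge\ \frac{g^2\,|F|^2}{2+\gamma\left(\tau+\tfrac12\right)},\qquad F=\frac23\int_0^\tau\left(\lambda b^6-1\right)e^{2i\tau'}d\tau'\ } \tag{4}
$$

with

$$
g=\frac32\sqrt{\frac{M}{E_0}}=\frac{18}{35}\,\eta\chi_1,\qquad \gamma=21\,\frac{\int\eta_s\,r^4\,d^3r}{\int n\,r^6\,d^3r}. \tag{5}
$$

Here $\eta_s(r)$ is the shear viscosity, and $\gamma$ is the familiar viscous damping rate of the surface mode [16]. The bound does not require the viscosity, thermal conductivity or second viscosity to be small. For $\gamma=0$, its right side is exactly the energy in the hexadecapole mode.

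Reference [6] uses the modulation $\lambda=1+\beta\sin2t$. For $\beta\ll1$ at fixed $\beta t$, the harmonic theory gives $E/E_0=\cosh(\beta t/2)$, while Eq. (4) becomes

$$
\frac{\Delta E_{\rm res}}{E_0}\ \ge\ \frac{g^2}{\beta^2}\,\frac{\sinh^4(\beta t/2)}{2+\gamma t}. \tag{6}
$$

The diverted energy thus grows with four times the exponent of the injected energy, as long as the expansion in $\eta$ applies. If the trap is instead held at $\lambda=1$ after the gas has reached an energy $E$, the breathing amplitude decays at a mean rate

$$
\Gamma\ \ge\ \frac{g^2}{\gamma}\left(\frac{E}{E_0}\right)^2 . \tag{7}
$$

The constant in Eq. (7) cannot be increased. The rate also has the opposite dependence on viscosity from that found with scaling solutions.

Equation (4) is useful when the viscosity integral in Eq. (5) converges. At finite temperature, this requires a cutoff in the dilute edge of the cloud, where hydrodynamics fails. To check that the effect does not depend on such a cutoff, we treat the nondegenerate gas with the full linearized Boltzmann equation and the unitary cross section. For any central collision rate $\nu$, we obtain

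$$
\frac{\Delta E_{\rm res}}{E_0}\ge\frac{g^2|F|^2}{4+\gamma_K\tau},\qquad \gamma_K=K\,\frac{\nu\,[\ln(2+\nu)]^{7/2}}{1+\nu^2}, \tag{8}
$$

where $K$ is a numerical constant. Equation (7) then holds with $\gamma$ replaced by $\gamma_K$. Since $\gamma_K$ is bounded, no collision rate can bring $\Gamma$ below a fixed multiple of $g^2(E/E_0)^2$. The coefficient of $\eta^2$ in $\Gamma$ diverges in both limits of $\nu$. The rise at small $\nu$ is consistent with the dephasing seen in the simulations of Ref. [12]. The rise at large $\nu$ comes from the hexadecapole resonance.

When $\gamma$ is comparable to $\eta\chi_0$ or smaller, energy can return from the surface mode, and the resonance must be resummed. We do this for small amplitudes. Two hexadecapole modes have the symmetry of the trap. To first order in $\eta$ and $\gamma$, the frequency shifts $\omega-2$ are the eigenvalues of

$$
\mathcal M=-\eta\begin{pmatrix}\frac{19}{10}\chi_0&\frac{3}{35}\chi_1&\frac{3}{\sqrt{35}}\chi_1\\[3pt] \frac{3}{35}\chi_1&\frac{454}{315}\chi_2&\frac{1}{\sqrt{35}}\chi_2\\[3pt] \frac{3}{\sqrt{35}}\chi_1&\frac{1}{\sqrt{35}}\chi_2&\frac{16}{9}\chi_2\end{pmatrix}-i\gamma\begin{pmatrix}0&0&0\\0&1&0\\0&0&1\end{pmatrix}, \tag{9}
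$$

where the first row belongs to the breathing mode. The shift of Ref. [6] is the entry $\mathcal M_{00}$. For $\gamma=0$ it is only the centroid of a spectrum with rms width $g$, which is at least 27% of the shift. At zero temperature,

$$
\omega=2-\{1.50,\ 1.80,\ 2.73\}\,\eta\chi_0,\qquad\text{with weights }\{0.62,\ 0.08,\ 0.30\}. \tag{10}
$$

At the time $t\approx2.55/\eta\chi_0$ after a short excitation, more than 80% of the breathing energy has moved into the surface modes.

For $\eta\chi_0\ll\gamma\ll1$, Eq. (9) recovers the shift of Ref. [6] and adds the damping $\Gamma=g^2/\gamma$, which saturates Eq. (7). A continuous drive at frequency 2 with $\beta\ll\eta\chi_0$ then injects energy at the steady rate

$$
\frac{\dot E}{E_0}=\left(\frac{18}{133}\,\frac{\chi_1}{\chi_0}\right)^2\frac{\beta^2}{\gamma}. \tag{11}
$$

Detuning alone would keep the energy bounded. Here it keeps growing, and within this parameter window the rate does not depend on the anharmonicity.

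The effect is of experimental size. The parameters of Ref. [6] give $\eta\chi_0\approx0.06$ and $g\gtrsim0.03$. If we assume $\eta_s\propto p$, with $p$ the pressure, $\gamma$ is three times the quadrupole damping rate. The quadrupole data of Ref. [4] then give $\gamma\approx0.17$ and $\Gamma/\omega_B\sim3\times10^{-3}$. This is an order-of-magnitude estimate, because the viscosity profile is uncertain and the 5% asphericity is ignored. It is comparable to the residual damping of $2\times10^{-3}$ measured in Ref. [4], where the anharmonic contribution was estimated to be at most $1.5\times10^{-4}$.

In conclusion, anharmonicity opens a resonant channel through which injected energy leaves the breathing mode. We have bounded this transfer for arbitrary modulations, shown that it persists at every collision rate of the Boltzmann gas, and corrected the first-order spectrum. Equations (4) and (6)–(8) concern the coefficient of $\eta^2$, and we do not estimate higher orders. Large amplitudes with $\gamma\lesssim\eta\chi_0$ over many beat periods remain outside our treatment.

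The channel can be identified by a fourfold deformation of the cloud at frequency $2\omega_0$, and by the energy dependence of $\Gamma$. It can also be closed, because $g$ depends only on the $l=4$ part of the trap. Six identical round beams along the fivefold axes of an icosahedron give $g=0$.

---

# Supplemental materials

## I. Residual energy during the trap modulation

For a homogeneous quartic $W$, the energy balance and the dynamic virial theorem [6,7] read

$$
\dot E_{\rm int}=-\lambda\left(\tfrac12\dot I+\dot E_W\right),\qquad \ddot I=4E_{\rm int}-2\lambda I-8\lambda E_W. \tag{S1}
$$

Differentiating $C^2=2IE_{\rm int}-\dot I^2/4$ gives $dC^2/dt=-2\lambda(I\dot E_W-2\dot IE_W)$, which is Eq. (2).

A kick $\mathbf v\to\mathbf v-k\mathbf r$ changes the internal energy to $E_{\rm int}-k\dot I/2+k^2I/2$, whose minimum is $C^2/2I$. A dilation then changes $I$ to any value $J$, leaving $C$ and $S$ fixed. The energy in the initial trap becomes

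$$
\Phi(J)=\frac{C^2}{2J}+\frac J2+SJ^2 . \tag{S2}
$$

We define $E_{\rm res}$ as the local minimum of $\Phi$ near $J=C$. At $t=0$, the condition $\partial_J\Phi=0$ at $J=I$ is the static virial theorem, so $E_{\rm res}(0)$ is the initial energy. At later times, $\partial_J\Phi=0$ and Eq. (2) give the exact relation

$$
\dot E_{\rm res}=\frac{C\dot C}{J}+J^2\dot S=-\frac{\lambda I^3-J^3}{J}\,\dot S . \tag{S3}
$$

We now apply the scaling transformation [2]

$$
\Psi(\{\mathbf r_i\},t)=b^{-3N/2}\,e^{i\dot b\sum_ir_i^2/2b}\;\tilde\Psi(\{\mathbf r_i/b\},\tau),\qquad b(0)=1,\quad \dot b(0)=0 .
$$

It preserves the unitary contact condition and the value of $S$. The state $\tilde\Psi$ evolves in the static harmonic trap plus the potential $\lambda b^6W=W+fW$. The initial state is stationary when $f=0$. The change of the comoving density is therefore, to first order, the linear response $\delta n$ of the harmonic equilibrium to $fW$. It follows that

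$$
E_0^2\,\delta S=\int\delta n\,U\equiv Y,\qquad U=W-\frac{2\langle W\rangle}{\langle r^2\rangle}\,r^2 .
$$

The difference $f(W-U)$ is harmonic and isotropic. It produces a pure dilation, which does not change $S$. Hence $Y$ is also the response of $\int nU$ to $fU$.

Since $\dot S=O(\eta^2)$, we may put $I=E_0b^2$ and $J=E_0$ in Eq. (S3). This gives

$$
\Delta E_{\rm res}=\mathcal W+O(\eta^3),\qquad \mathcal W=-\int_0^\tau f\,Y'\,d\tau', \tag{S4}
$$

where a prime on a function denotes $d/d\tau$. Thus $\mathcal W$ is the work done by the potential $fU$ on the equilibrium gas. Hydrodynamics has not been used so far. The sextic terms of the real trap are $O(\eta^2)$ and enter Eq. (S4) only at $O(\eta^3)$.

## II. Hydrodynamic bound on the residual energy

We use the linearized dissipative two-fluid equations [17], in which the bulk viscosities $\zeta_1$ and $\zeta_2$ vanish at unitarity [3]. The normal phase is the case $n_s=0$. We assume that $\int\eta_sr^4d^3r$ is finite and that boundary terms vanish. With $\mathbf j=n_s\mathbf v_s+n_n\mathbf v_n$, the conservation laws are

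$$
\partial_\tau\delta n=-\nabla\cdot\mathbf j,\qquad \partial_\tau\mathbf j=-\nabla\delta p-\delta n\,\mathbf r-fn\nabla U+\nabla\cdot\Pi, \tag{S5}
$$

where $\Pi_{ij}=\eta_s(\partial_iv_{n,j}+\partial_jv_{n,i}-\frac23\delta_{ij}\nabla\cdot\mathbf v_n)$. The energy balance of these equations is

$$
\mathcal W=\mathcal A(\tau)+\int_0^\tau\mathcal R\,d\tau', \tag{S6}
$$

$$
\mathcal A=\frac12\int\left(n_sv_s^2+n_nv_n^2+\delta n\,\delta\mu+\delta s\,\delta T\right),\qquad \mathcal R\ge\int\frac{\Pi_{ij}\Pi_{ij}}{2\eta_s}.
$$

Here $s$ is the entropy density. The terms omitted from $\mathcal R$, due to heat conduction and $\zeta_3$, are nonnegative.

Write $h=r^4w_4$, where $w_4$ is a spherical harmonic of order 4, and let an overline denote the average over directions. The identities $|\nabla h|^2=\frac12\nabla^2h^2$ and $(\partial_i\partial_jh)^2=\frac12\nabla^2|\nabla h|^2$ give

$$
\overline{|\nabla h|^2}=36\,r^6\,\overline{w_4^2},\qquad \overline{(\partial_i\partial_jh)^2}=756\,r^4\,\overline{w_4^2}.
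$$

In equilibrium, $n_\mu\equiv(\partial n/\partial\mu)_T=-r^{-1}dn/dr$. Integrating by parts and using Eq. (5), we find

$$
M=36N\langle r^6\rangle\overline{w_4^2},\qquad \int n_\mu h^2=\frac M4,\qquad \int\eta_s(\partial_i\partial_jh)^2=\gamma M. \tag{S7}
$$

The continuity equation gives $X'=\int\mathbf j\cdot\nabla h$. We differentiate once more and use $\nabla^2h=0$ and $\mathbf r\cdot\nabla h=4h$. Because $U-h$ has only $l=0$ and $l=2$ components, $\int n\nabla h\cdot\nabla U=M$. This proves Eq. (3). We denote its stress term by $\Sigma=\int\Pi_{ij}\partial_i\partial_jh$.

The kinetic and thermodynamic terms of $\mathcal A$ obey

$$
n_sv_s^2+n_nv_n^2\ge\frac{j^2}{n},\qquad \delta n\,\delta\mu+\delta s\,\delta T=\frac{\delta n^2}{n_\mu}+\frac{c_V}{T}\,\delta T^2\ge\frac{\delta n^2}{n_\mu},
$$

where $c_V$ is the heat capacity per volume. The Cauchy–Schwarz inequality and Eq. (S7) therefore yield

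$$
X'^2+4X^2\le2M\mathcal A,\qquad \Sigma^2\le2\gamma M\,\mathcal R. \tag{S8}
$$

Let $y=\cos(2\tau+\psi)$, and choose $\psi$ so that $\int_0^\tau fy\,d\tau'=\frac32|F|$. We multiply Eq. (3) by $y$ and integrate, using $X(0)=X'(0)=0$:

$$
\tfrac32M|F|=-\left(yX'-y'X\right)-\int_0^\tau y\,\Sigma\,d\tau'\le\sqrt{2M\mathcal A}+\sqrt{2\gamma M\int_0^\tau y^2d\tau'}\;\sqrt{\int_0^\tau\mathcal R\,d\tau'} .
$$

Now $\int_0^\tau y^2d\tau'\le\tau/2+1/4$. A second application of the Cauchy–Schwarz inequality, together with Eq. (S6), gives

$$
\tfrac94M^2|F|^2\le M\left[2+\gamma\left(\tau+\tfrac12\right)\right]\mathcal W. \tag{S9}
$$

Since $9M/4=g^2E_0$, this is Eq. (4).

For the trap of Eq. (1), $W=r^4w$ with

$$
w=-\frac\eta4\left[\frac{19}{15}-\frac8{21}P_2(\cos\theta)+\frac4{105}Y_1+\frac{4}{3\sqrt{35}}Y_2\right], \tag{S10}
$$

$$
Y_1=3P_4(\cos\theta),\qquad Y_2=\frac{3\sqrt{35}}{8}\sin^4\theta\cos4\varphi,\qquad \overline{Y_jY_k}=\delta_{jk}.
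$$

Hence $\overline{w_4^2}=(2\eta/35)^2$ and $g=18\eta\chi_1/35$, as stated in Eq. (5).

For identical, mutually incoherent round beams with axes $\mathbf n_j$ and negligible divergence, $w_4\propto\sum_jP_4(\mathbf n_j\cdot\hat{\mathbf r})$. By the addition theorem, $\overline{w_4^2}\propto\sum_{jk}P_4(\mathbf n_j\cdot\mathbf n_k)$. The six icosahedral axes have $|\mathbf n_j\cdot\mathbf n_k|=1/\sqrt5$ for $j\ne k$, and $P_4(1/\sqrt5)=-1/5$, so the sum vanishes. Since $P_2(1/\sqrt5)=-1/5$ as well, this trap is also spherical.

## III. Resonant modulation and free oscillation

Let $z$ solve $\ddot z+\lambda z=0$ with $z(0)=1$ and $\dot z(0)=i$. Then $z=be^{i\tau}$, so

$$
F=\frac23\int_0^t\lambda\,z^3z^*\,dt'+\frac i3\left(e^{2i\tau}-1\right). \tag{S11}
$$

For $z=\alpha_+e^{it}+\alpha_-e^{-it}$ with $|\alpha_+|^2-|\alpha_-|^2=1$, we have $\tau=t+O(1)$ and $Q\equiv E/E_0=|\alpha_+|^2+|\alpha_-|^2$. The nonoscillating part of $z^3z^*$ is $3\alpha_+\alpha_-Q$, whose modulus is $\frac32Q\sqrt{Q^2-1}$.

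For $\lambda=1+\beta\sin2t$, averaging over the fast oscillation gives $\dot\alpha_\pm=\beta\alpha_\mp/4$. Thus $\alpha_+=\cosh(\beta t/4)$ and $\alpha_-=\sinh(\beta t/4)$, up to $O(\beta)$ at fixed $\beta t$. Equation (S11) becomes

$$
F=\frac12\int_0^t\sinh\beta t'\,dt'+O(1)=\frac{\sinh^2(\beta t/2)}{\beta}+O(1),
$$

which gives Eq. (6) at leading order in $\beta$.

Once the trap is held at $\lambda=1$, the coefficients $\alpha_\pm$ are constant, and $|F|=Q\sqrt{Q^2-1}\,t+O(1)$. Equation (4) implies

$$
\liminf_{t\to\infty}\frac{\mathcal W}{E_0t}\ge\frac{g^2}{\gamma}\,Q^2(Q^2-1). \tag{S12}
$$

To relate this to the damping, let $E_h=E_{\rm int}+I/2$. The amplitude $A$ of the oscillation of $I$ satisfies

$$
A^2=(I-E_h)^2+\tfrac14\dot I^2=E_h^2-C^2 .
$$

The quantities $E_h$ and $C$ differ from the conserved energy $E$ and from $E_{\rm res}$ by bounded terms of order $\eta$. The mean decay rate at leading order is therefore $\Gamma=E_0\dot E_{\rm res}/A^2$, with $A^2=E_0^2(Q^2-1)$. Equation (S12) gives Eq. (7).

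We next show that the constants are optimal. Take $W=h$; in a general trap, the other angular components add nonnegative work. The displacement $a(\tau)\nabla h$ is divergence free, and it has $\delta T=0$ and $\delta\mu=4ah$. Without viscosity, it solves the equations exactly if $a''+4a=-f$. Then $\mathcal W=\frac12M(a'^2+4a^2)=\frac12g^2E_0|F|^2$, which is equality in Eq. (4).

Now take the normal phase with $\eta_s=t_sp$, where $t_s$ is a constant. Since $\nabla p=-n\mathbf r$, the viscous force is $-6t_sa'n\nabla h$. The same displacement remains exact, with

$$
a''+2\gamma a'+4a=-f,\qquad \gamma=3t_s .
$$

In free oscillation, the component of $f$ at frequency 2 has amplitude $3Q\sqrt{Q^2-1}$. It does work at exactly the rate on the right side of Eq. (S12). The higher harmonics add only $O(\gamma)$, so Eq. (7) is attained with relative error $O(\gamma^2)$. For a surface mode of order $l$, the same calculation gives the damping rate $(l-1)t_s$. This is the factor of three used in the main text.

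## IV. Residual energy at an arbitrary collision rate

For the nondegenerate gas, we measure lengths, velocities and energies in thermal units. We write the distribution as $n_0(1+\phi)$, where $n_0\propto e^{-(r^2+v^2)/2}$ is normalized to $N$. We use the inner product $(\phi_1,\phi_2)=\int n_0\phi_1\phi_2\,d^3r\,d^3v$. The linearized Boltzmann equation is

$$
\partial_\tau\phi+\mathcal L\phi+\mathcal D\phi=-f\,\mathbf v\cdot\nabla U,\qquad \mathcal L=\mathbf v\cdot\nabla_r-\mathbf r\cdot\nabla_v,\qquad \mathcal D=\nu e^{-r^2/2}L. \tag{S13}
$$

The streaming operator $\mathcal L$ is antisymmetric. The collision operator $L$ is symmetric and nonnegative, and the unitary cross section gives it an isotropic kernel proportional to $|\mathbf v-\mathbf v_1|^{-1}$. Equation (S6) holds with $\mathcal A=\|\phi\|^2/2$ and $\mathcal R=(\phi,\mathcal D\phi)$.

We need two properties of $L$. It is bounded, because the collision frequency for this kernel is bounded in $\mathbf v$. It also obeys the coercivity estimate for soft potentials [18], which in the present case states that

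$$
\int e^{-v^2/2}\,\phi\,L\phi\,d^3v\ge c\int e^{-v^2/2}\,\frac{(\phi-\mathcal P\phi)^2}{1+|\mathbf v|}\,d^3v \tag{S14}
$$

for some $c>0$. Here $\mathcal P$ projects onto the collision invariants $1$, $\mathbf v$ and $v^2$. Below, $K$ denotes numerical constants that may change from line to line.

Write $h=H_{ijkl}r_ir_jr_kr_l$, with $H$ symmetric and traceless. Let $h_q$, for $q=0,\dots,4$, be obtained by replacing $q$ factors of $\mathbf r$ with $\mathbf v$. Then $h_q$ has angular momentum $q$ in velocity space, and

$$
\mathcal Lh_q=(4-q)h_{q+1}-qh_{q-1},\qquad \|h_q\|^2=\frac{q!\,(4-q)!}{96}\,M. \tag{S15}
$$

The norms follow from Gaussian integration and $4h_1=\mathbf v\cdot\nabla h$.

Let $\Theta=1$ where $(r^2+v^2)/2>\Lambda$, and $\Theta=0$ elsewhere. This function is conserved by $\mathcal L$. With $\vartheta=2\tau+\psi$, we choose the test function

$$
y=(h_0-\Theta h_4)\cos\vartheta-2(h_1+\Theta h_3)\sin\vartheta. \tag{S16}
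$$

It is the hydrodynamic surface mode for low-energy atoms, and a collisionless mode of the same frequency for high-energy atoms. Equation (S15) and orthogonality in velocity space give

$$
(\partial_\tau+\mathcal L)y=-6(1-\Theta)h_2\sin\vartheta,\qquad \|y\|^2\le\frac M2,\qquad (y,\mathbf v\cdot\nabla U)=-\frac M2\sin\vartheta .
$$

We integrate $d(y,\phi)/d\tau$ and choose $\psi$ so that $\int_0^\tau f\sin\vartheta\,d\tau'=\frac32|F|$. The result is

$$
\tfrac34M|F|=(y,\phi)+\int_0^\tau\Big[(y,\mathcal D\phi)+6\sin\vartheta\,\big((1-\Theta)h_2,\phi\big)\Big]d\tau'. \tag{S17}
$$

The first term is at most $\sqrt{M\mathcal A}$. For the second, note that $\mathcal Dh_0=\mathcal Dh_1=0$. The boundedness of $L$ and a Gaussian tail integral in six dimensions then give

$$
(y,\mathcal D\phi)^2\le(y,\mathcal Dy)\,\mathcal R\le KM\,\nu(1+\Lambda)^6e^{-\Lambda}\,\mathcal R .
$$

In the third term, $(1-\Theta)h_2$ is orthogonal to the collision invariants at every $\mathbf r$, and it vanishes for $r^2>2\Lambda$. Equation (S14) therefore gives

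$$
\big((1-\Theta)h_2,\phi\big)^2\le\frac{\mathcal R}{c\nu}\int n_0\,e^{r^2/2}(1+|\mathbf v|)(1-\Theta)h_2^2\le KM\,\frac{\Lambda^{7/2}}{\nu}\,\mathcal R .
$$

We take $\Lambda=0$ for $\nu\le2$ and $\Lambda=3\ln\nu$ for $\nu>2$. The square bracket in Eq. (S17) is then at most $\sqrt{\gamma_KM\mathcal R/4}$, with $\gamma_K$ as in Eq. (8). The Cauchy–Schwarz inequality yields

$$
\tfrac9{16}M^2|F|^2\le M\left(1+\tfrac14\gamma_K\tau\right)\mathcal W,
$$

which is Eq. (8). The argument of Sec. III then gives Eq. (7) with $\gamma_K$ in place of $\gamma$.

## V. Effects of the hexadecapole modes on the breathing frequency

We now return to the laboratory frame and consider small oscillations in the static anharmonic trap. Let $H_k=r^4Y_k$ and $X_k=\int\delta n\,H_k$, where the $Y_k$ are real harmonics of order 4 with $\overline{Y_jY_k}=\delta_{jk}$. Equation (S1) and the momentum equation give

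$$
\delta\ddot I+4\,\delta I=-12\int\delta n\,W,\qquad \ddot X_k+4X_k=-\int\delta n\,\nabla H_k\cdot\nabla W-\int\Pi_{ij}\partial_i\partial_jH_k . \tag{S18}
$$

To first order in $\eta$ and $\gamma$, we may insert the unperturbed modes of frequency 2. At zero temperature, the spectrum is $\omega^2=l+\frac43n_r(n_r+l+2)$ [19]. The only such modes are then $(n_r,l)=(1,0)$ and $(0,4)$. Both persist at finite temperature, where we assume that no further mode is accidentally degenerate with them.

The displacement is thus $\nabla\xi$, with $\xi=a_0r^2/2+\sum_ka_kH_k$. For any function $G$, it gives $\int\delta n\,G=N\langle\nabla\xi\cdot\nabla G\rangle$. In particular, $\delta I=2N\langle r^2\rangle a_0$ and $X_k=36N\langle r^6\rangle a_k$. The stress term equals $2\gamma\dot X_k$.

Decompose $w=\sum_Lw_L$ into spherical harmonics, and let $\nabla_S$ be the gradient on the unit sphere. Integration by parts gives $\overline{Y_j\nabla_SY_k\cdot\nabla_Sw_L}=\frac12L(L+1)\overline{Y_jY_kw_L}$. We also have $\nabla H_k\cdot\nabla W=r^6(16Y_kw+\nabla_SY_k\cdot\nabla_Sw)$. For any angular function $u$, $\langle\nabla H_j\cdot\nabla(r^6u)\rangle=44\langle r^8\rangle\overline{Y_ju}$. It follows that

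$$
\langle\nabla H_k\cdot\nabla W\rangle=36\langle r^6\rangle\overline{Y_kw},\qquad \langle\mathbf r\cdot\nabla(\nabla H_k\cdot\nabla W)\rangle=216\langle r^6\rangle\overline{Y_kw},
$$

$$
\langle\nabla H_j\cdot\nabla(\nabla H_k\cdot\nabla W)\rangle=22\langle r^8\rangle\sum_L[32+L(L+1)]\,\overline{Y_jY_kw_L}.
$$

We use the normalized amplitudes $\langle r^2\rangle^{1/2}a_0$ and $6\langle r^6\rangle^{1/2}a_k$, and put $\omega^2-4\approx4(\omega-2)$. Equation (S18) becomes the eigenvalue problem for the matrix

$$
\mathcal M_{00}=6\chi_0\overline w,\qquad \mathcal M_{0k}=\mathcal M_{k0}=9\chi_1\overline{Y_kw},
$$

$$
\mathcal M_{jk}=\frac{11}{72}\chi_2\sum_L[32+L(L+1)]\,\overline{Y_jY_kw_L}-i\gamma\delta_{jk}. \tag{S19}
$$

For the trap of Eq. (1), symmetry leaves only $Y_1$ and $Y_2$ of Eq. (S10) coupled to the breathing mode. The nonzero angular averages that we need are

$$
\overline{Y_1^2P_2}=\frac{20}{77},\qquad \overline{Y_2^2P_2}=-\frac4{11},\qquad \overline{Y_1^3}=\frac{486}{1001},\qquad \overline{Y_1Y_2^2}=\frac{54}{143}.
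$$

Substituting them into Eq. (S19) gives Eq. (9).

After a short isotropic excitation, the breathing amplitude evolves as $(e^{-i\mathcal Mt})_{00}$. For $\gamma=0$, its spectrum has mean $\mathcal M_{00}$ and variance $\sum_{k\ge1}\mathcal M_{0k}^2=g^2$. The ratio of width to shift is

$$
\frac{g}{|\mathcal M_{00}|}=\frac{36}{133}\,\frac{\chi_1}{\chi_0}>0.27 .
$$

An asphericity of order $\eta$ changes only the $l=4$ block, because an $l=2$ potential cannot connect $l=0$ with $l=0$ or $l=4$. It moves the individual lines but leaves the mean and variance unchanged.

At zero temperature, $n\propto(1-r^2/R^2)^{3/2}$, so $\chi_1=\sqrt{7/6}\,\chi_0$ and $\chi_2=9\chi_0/7$. With $e$ an eigenvalue of $-\mathcal M/\eta\chi_0-2$, the characteristic equation is

$$
e^3-0.03878\,e^2-0.41166\,e-0.07259=0 .
$$

Its roots are $-0.496$, $-0.199$ and $0.734$. The squared breathing components of the eigenvectors are $0.618$, $0.079$ and $0.303$, respectively. This is Eq. (10). The outer lines are in antiphase at $t=\pi/(1.230\,\eta\chi_0)$. The relative breathing amplitude is then at most $0.618-0.303+0.079<0.4$, so less than 16% of the breathing energy remains.

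Finally, a weak modulation $\lambda=1+\beta\sin\Omega t$ adds the term $-2\beta E_0\sin\Omega t$ to the first of Eqs. (S18). Near $\Omega=2$, the mean absorbed power, which is the time average of $\dot\lambda\,\delta I/2$, equals

$$
\dot E=\frac{\beta^2E_0}{4}\,{\rm Im}\left[(\mathcal M+2-\Omega)^{-1}\right]_{00}. \tag{S20}
$$

For $\eta\chi_0\ll\gamma\ll1$, eliminating the $l=4$ block replaces $\mathcal M_{00}$ by $\mathcal M_{00}-ig^2/\gamma$. This gives $\Gamma=g^2/\gamma$. At $\Omega=2$, Eq. (S20) becomes $\dot E=\beta^2E_0g^2/(4\gamma\mathcal M_{00}^2)$, which is Eq. (11).
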